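\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Something to Lose: A Direct Proof of the\\ Characterization of Economic Sufficientarianism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of a theorem of Chambers and Ye: the weak orders on allocations that satisfy symmetry, separability, and sufficientarian judgment are exactly those that count the agents whose consumption lies in a fixed set. We read that set off the antecedent of sufficientarian judgment. Bundles on the same side of the set are then interchangeable, and a single strict comparison determines the whole ranking. The proof constructs no auxiliary ordering. It uses separability only for one agent at a time, and completeness only for one-agent departures from equal consumption.
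\end{abstract}

\section{Introduction}

Suppose that everyone in a village receives the same ration, and that we want to learn whether the planner regards this ration as enough. We can ask whether a villager, Alice, has something to lose: is there another ration which, given to her alone, would make the village worse off? A planner who counts the people who have enough, and who is not indifferent among all allocations, answers yes exactly when the common ration is enough.

This question leads to a short proof of the main theorem of \citet{CY}. They call a ranking of allocations \emph{sufficientarian} when it counts the agents who consume in some set of sufficient bundles. They characterize these rankings by weak order, symmetry, separability, and an axiom of their own, \emph{sufficientarian judgment}. In our village, that axiom says that once Alice's new ration has made things worse, no new ration for Bob can make them any better.

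The original proof reaches the sufficient set indirectly. It first derives a weak order on bundles. It then introduces a second weak order, on two-agent allocations, and uses it to show by contradiction that the first has at most two indifference classes. The upper class is the sufficient set. Finally, it sorts two arbitrary allocations and compares them by a dominance argument, in a weak and a strict version.

We instead start from the sufficient set, defining it to consist of the bundles at which an agent has something to lose. A bundle outside this set cannot be worsened, by definition. A bundle inside it cannot be improved, by sufficientarian judgment. So two bundles on the same side are interchangeable, and only the head count can matter. To see that a higher count is better, one harmful change suffices, and the definition of the set supplies it. Both auxiliary orders disappear, along with the bound on indifference classes, and strict preference has to be checked only along one list of allocations.

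After discussing related work, we state and prove the theorem, including the independence of the axioms, in Section~\ref{sec:model}. Section~\ref{sec:conclusion} is a brief summary.

\subsection{Related Literature}

The model, the axioms, and the theorem are due to \citet{CY}. Theirs is the only earlier proof we know of, and our comparisons refer to its arXiv version. We retain two of its ingredients. One is the use of separability to carry the conclusion of sufficientarian judgment to other allocations, which is the source of their contradiction. The other is the standard device of changing one agent's bundle at a time. Our check of the converse follows theirs, and our independence examples are adapted from theirs. The simplification lies in the passage from the axioms to the representation.

The head-count criterion was axiomatized earlier by \citet{AMV}, for welfare levels in the unit interval. More recently, \citet{BSV} characterize sufficientarian grading rules on a finite product of finite linearly ordered sets, along with the head-count rankings that these rules induce. Both papers rely on an ordered space of individual outcomes, whereas the theorem below concerns an arbitrary set. Showing first that equal counts are indifferent, and only then that larger counts are better, is a familiar plan for characterizing counting rules; see the treatment of opportunity sets by \citet{PX}. No result from these papers is used in the proof.

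\section{The Model and Results}\label{sec:model}

The agents are $N=\{1,\ldots,n\}$, with $n\geq 2$, and the bundles form an arbitrary nonempty set $A$. An \emph{allocation} is an element of $A^N$. We study a binary relation $\succeq$ on allocations, with strict part $\succ$ and symmetric part $\sim$.

A bundle $b$ also stands for the allocation that gives $b$ to everyone. For $a\in A$, $i\in N$, and $x\in A^N$, we write $a_ix$ for the result of replacing agent $i$'s bundle in $x$ by $a$. In particular, $b_ib=b$. The allocation $(x_M,y_{-M})$ agrees with $x$ on $M\subseteq N$ and with $y$ elsewhere. Here are the four axioms.

\medskip
\noindent\textbf{Weak order}: The relation $\succeq$ is complete and transitive.

\medskip
\noindent\textbf{Symmetry}: We have $x\sim x\circ\sigma$ for every allocation $x$ and every permutation $\sigma$ of $N$.

\medskip
\noindent\textbf{Separability}: Given $M\subseteq N$ and allocations $x,x'$, whether $(x_M,y_{-M})\succeq(x'_M,y_{-M})$ holds does not depend on the allocation $y$.

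\medskip
\noindent\textbf{Sufficientarian judgment}: For all bundles $a,b,c$ and distinct agents $i,j$, if $b\succ a_ib$, then $a_ib\succeq c_j(a_ib)$.

\medskip
We will use separability only with $M=\{j\}$. In that case it says that the way $b_jx$ compares with $c_jx$, weakly or strictly, is the same for every $x$.

For $S\subseteq A$, let $h_S(x)=|\{i\in N:x_i\in S\}|$. The relation $\succeq$ is \emph{sufficientarian} if some $h_S$ represents it, meaning that $x\succeq y$ if and only if $h_S(x)\geq h_S(y)$.

\begin{theorem}[Chambers and Ye]\label{thm:main}
Weak order, symmetry, separability, and sufficientarian judgment all hold if and only if $\succeq$ is sufficientarian. Moreover, whenever $|A|\geq3$, none of the four axioms follows from the other three.
\end{theorem}

The condition $|A|\geq 3$ concerns only independence. It is implicit in the original examples, and Remark~\ref{rem:small} shows that it is necessary.

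\begin{proof}
Assume the four axioms, and put
\[
S=\{b\in A: b\succ a_1b\text{ for some }a\in A\}.
\]
Symmetry gives $a_1b\sim a_ib$, so the condition $b\succ a_ib$ is the same for every agent $i$.

\medskip
\noindent\emph{Equal counts are indifferent.} Take bundles $b,c$, an agent $j$, and an allocation $x$.
\begin{itemize}
\item If $b\notin S$, then $c_jb\succeq b=b_jb$ by completeness. Separability gives $c_jx\succeq b_jx$.
\item If $b\in S$, choose $i\neq j$ and $a$ with $b\succ a_ib$. Then $b_j(a_ib)=a_ib\succeq c_j(a_ib)$ by sufficientarian judgment. Separability gives $b_jx\succeq c_jx$.
\end{itemize}
Applying this also with $b$ and $c$ exchanged, we get
\begin{equation}\label{eq:swap}
b_jx\sim c_jx\quad\text{whenever $b,c\in S$ or $b,c\notin S$.}
\end{equation}
If $h_S(x)=h_S(y)$, some permutation of $y$ has its members of $S$ in the same positions as $x$. We can turn $x$ into that permutation one agent at a time, and each step is an indifference by~\eqref{eq:swap}. By symmetry and transitivity, $x\sim y$.

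\medskip
\noindent\emph{Higher counts are better.} If $S$ is empty, all counts are zero and we are done. Otherwise, fix $a,b$ with $b\succ a_1b$. Then $b\in S$, and so $a\notin S$ by~\eqref{eq:swap}. For $0\leq k\leq n$, let $z^k$ give $b$ to the first $k$ agents and $a$ to the rest, so that $h_S(z^k)=k$. For $k\geq1$, separability turns $b\succ a_kb$ into $z^k\succ a_kz^k=z^{k-1}$. Thus
\[
z^n\succ z^{n-1}\succ\cdots\succ z^0.
\]
Since every $x$ is indifferent to $z^{h_S(x)}$, the function $h_S$ represents $\succeq$.

\medskip
Conversely, let $\succeq$ be represented by some $h_S$. It is then a weak order. It is symmetric because permutations preserve counts, and separable because agents outside $M$ add the same number to both sides of a comparison. If $b\succ a_ib$, then $h_S(b)>0$, so $b\in S$. Every agent $j\neq i$ is therefore already counted in $a_ib$, and changing her bundle cannot raise the count. This is sufficientarian judgment.

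\medskip
For independence, fix distinct bundles $a,b,c$ and a function $u:A\to\mathbb{R}$ with $u(a)<u(b)<u(c)$. Let $U(x)=\sum_{i\in N}u(x_i)$. Each relation below violates only the axiom in its heading.

\medskip
\noindent\textbf{Weak order}\\
Declare $x\succeq y$ exactly when $U(x)=U(y)$. The allocations $a$ and $b$ are incomparable. Symmetry and separability hold because sums are unaffected by permutations and common terms cancel. No comparison is strict, so sufficientarian judgment holds vacuously.

\medskip
\noindent\textbf{Symmetry}\\
Take the weak order represented by $u(x_1)$. It is not symmetric, as $b_1a\succ b_2a$. It is separable: the comparison in that axiom depends only on $x_1$ and $x'_1$ if $1\in M$, and is a tie otherwise. Sufficientarian judgment holds because only a change for agent $1$ can do harm, and a change for anyone else has no effect.

\medskip
\noindent\textbf{Separability}\\
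Take the symmetric weak order represented by $\min_iu(x_i)$. It is not separable, as $b\succ a_1b$ while $b_1a\sim a$. After a harmful one-agent departure from equal consumption, that agent attains the minimum, which no change for another agent can raise. So sufficientarian judgment holds.

\medskip
\noindent\textbf{Sufficientarian judgment}\\
Take the weak order represented by $U$. It is symmetric and separable for the same reasons as the first example. However, $b\succ a_1b$ and $c_2(a_1b)\succ a_1b$.
\end{proof}

\begin{remark}\label{rem:weak}
The proof establishes the characterization under weaker hypotheses. Separability is needed only for singleton sets $M$. Completeness is used once, to compare $b$ with $c_jb$. Hence weak order can be replaced by transitivity together with the comparability of these pairs.
\end{remark}

\begin{remark}\label{rem:small}
When $|A|\leq2$, sufficientarian judgment follows from the other axioms. Indeed, suppose that $b\succ a_ib$ and $j\neq i$. Then $a\neq b$, so any bundle $c$ equals $a$ or $b$. If $c=b$, then $c_j(a_ib)=a_ib$. If $c=a$, symmetry and transitivity give $b\succ c_jb$, and separability gives $a_ib\succ c_j(a_ib)$.
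\end{remark}

\section{Conclusion}\label{sec:conclusion}

Given the other three axioms, sufficientarian judgment says that a bundle which can be worsened cannot be improved. Its antecedent therefore already separates the sufficient bundles from the rest. Taking that antecedent as the definition of sufficiency leaves two short tasks: to exchange bundles on the same side of the divide, and to repeat one harmful change across the agents.

\end{document}
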